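\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{T-duality of time-dependent backgrounds\\ to all orders in $\alpha'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The T-duality rule of the bosonic string for a time-dependent diagonal metric and dilaton is determined at order $\alpha'^4$ and at every higher order. A covariant field redefinition reduces all these corrections to a single series in $\alpha'(\nabla\ln g_{yy})^2$, and no dimension-independent covariant redefinition changes this series. Its coefficients follow from the $O(n)$ sigma model. The first new one is proportional to $\zeta(3)$.
\end{abstract}

\section{Introduction}

T-duality identifies two string backgrounds that have an abelian isometry. At the lowest order in $\alpha'$ their fields are related by Buscher's rules \cite{buscher}. In a generally covariant scheme these rules are corrected, and the linear corrections were found in \cite{tseytlin,linear}. The duality itself survives at all orders \cite{sen}. For time-dependent fields, Hohm and Zwiebach classified the action in variables that make it manifest \cite{hz}. Their classification does not say how those variables are related to the covariant metric and dilaton.

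That relation has been computed one order at a time. Exirifard and O'Loughlin used the corrected Kasner metric to obtain part of the $\alpha'^2$ rule for a time-dependent diagonal metric and dilaton \cite{eo}, and Exirifard completed it \cite{exir}. Backgrounds with one isometry were later treated at order $\alpha'^2$ in \cite{garousi} and at order $\alpha'^3$ in \cite{apg}. The cosmological reduction was carried to order $\alpha'^3$ in \cite{chm}. For a recent recursive approach see \cite{ghs}. To our knowledge the rule has not been determined beyond the cubic order.

In this note we determine all the remaining orders for the backgrounds of \cite{exir}. The number of possible corrections grows quickly with the order, and the $\beta$ functions that would fix them are unknown. We show that these $\beta$ functions are not needed. From $\alpha'^4$ on, every correction but one at each order can be removed covariantly, and the remaining one can be computed on a sphere.

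In the second section we state the rule and reduce it to an algebraic statement. In the third section we compute the correction that cannot be removed. In the fourth section we prove the algebraic statement by induction, with the first step given in the appendix. The fifth section discusses the result.

\section{The $\alpha'$ corrections to T-duality}

We consider the backgrounds
\begin{gather}
ds^2=n^2dt^2+\sum_{i=1}^d e^{2\sigma_i}d\theta_i^2\,,\qquad \Phi=2\phi-\sum_i\sigma_i\,,\\
H_i=\dot\sigma_i\,,\qquad w=\dot\Phi\,,\qquad p_a=\sum_iH_i^a\,,
\end{gather}
where a dot means $n^{-1}d/dt$. The Lorentzian case follows by $t\to it$. We call the $p_a$ traces and write $\av{F}=\sum_iF(H_i)$.

All series in $\alpha'$ are formal. The central charge is critical; for $d\neq25$ a spectator theory supplies the difference. Field redefinitions, like the $\beta$ functions, are taken to be independent of $d$, so the traces are independent variables. A tensor is \emph{covariant} if it is a polynomial in the curvature, $\nabla\phi$ and their covariant derivatives.

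We take three standard properties of the tree level theory as given.
\begin{enumerate}
\item[(i)] Duality \cite{sen,hz}. There is a local redefinition
\begin{equation}\label{map}
\hat\sigma_i=\sigma_i+S(H_i)\,,\qquad \ln\hat n=\ln n+\Lambda\,,\qquad\hat\Phi=\Phi+P\,,
\end{equation}
after which the action is proportional to $\int dt\,\hat n e^{-\hat\Phi}(-\hat w^2+\hat p_2+\cdots)$. The dots are polynomials in $\hat p_4,\hat p_6,\dots$. T-duality along $\theta_y$ is $\hat\sigma_y\to-\hat\sigma_y$.

\item[(ii)] Minimal subtraction. The higher loop terms added to $R_{\mu\nu}+2\nabla_\mu\nabla_\nu\phi$ in the metric equation contain no dilaton. They also contain no \emph{self-contraction}, meaning a contraction of two indices of the same factor $\nabla^a\mathrm{Riem}$. A self-contraction needs a line that returns to the vertex it left. The counterterm of such a graph factorizes and has no simple pole (see the calculations of \cite{loops}).

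\item[(iii)] The vanishing of the $\beta$ functions is equivalent to the equations of a covariant action \cite{osborn}.
\end{enumerate}

The leading equations are
\begin{equation}\label{lead}
\dot H_i=wH_i\,,\qquad \dot w=p_2\,,\qquad p_2=w^2\,.
\end{equation}
With their corrected versions we write every local quantity as a polynomial in $H,w,p_1,p_3,p_4,\dots$ at each order. The $\alpha'^j$ terms of $S,\Lambda,P$ have degree $m=2j$. At leading order a time derivative multiplies a polynomial of degree $m$ by $mw$.

Our result is the following.

\medskip\noindent\textbf{The rule.} {\it There is a covariant scheme, equal to minimal subtraction through order $\alpha'^3$, in which T-duality along $\theta_y$ is, to all orders,
\begin{equation}
\hat g_{yy}\to1/\hat g_{yy}\,,\qquad \hat g_{ii}\ (i\ne y),\ \hat n,\ \hat\Phi\ \ \text{fixed},
\end{equation}
where
\begin{equation}\label{rule}
\begin{gathered}
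\ln\hat g_{ii}=\ln g_{ii}+f\!\left(-\frac{\alpha'}{4}\nabla_\mu\ln g_{ii}\,\nabla^\mu\ln g_{ii}\right)+2S^*(H_i)\,,\\
\ln\hat n=\ln n+\Lambda^*\,,\qquad\hat\Phi=\Phi+P^*\,.
\end{gathered}
\end{equation}
The starred quantities stop at order $\alpha'^3$. They are those terms of $S,\Lambda,P$ in minimal subtraction, through that order, that contain $w$ or a trace. The series
\begin{equation}\label{fseries}
f(x)=x-\frac{1+3\zeta(3)}{6}\,x^3-3\zeta(3)\,x^4+\cdots
\end{equation}
is given to all orders by (\ref{fb}) and (\ref{fv}). It is the same in every covariant scheme.}

\medskip
We first show that $p_1$ can be left out. A direction with $H_i\equiv0$ is a flat factor. Hence every spatial pair of indices of $\nabla^a\mathrm{Riem}$ carries a factor of $H_i$ or of its derivatives, and an index loop through two or more curvatures cannot give $p_1$. By (ii) the corrected equations for $\dot H_i$ and $\dot w$ are free of $p_1$, and the first vanishes at $H_i=0$. The constraint is free of $p_1$ too. Indeed it must be preserved in time, and this fixes $mw$ times its correction of degree $m$ in terms of the other two equations and of lower orders.

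A redefinition $(S,\Lambda,P)$ of degree $m$ changes $\dot H-wH$ and $\dot w-p_2$ by
\begin{equation}\label{lin}
mw\,\big[mwS-(\Lambda+P)H\big]\,,\qquad mw\,\big[(m+1)wP-w\Lambda-2\av{HS}\big]\,.
\end{equation}
Both vanish only for a shift of time,
\begin{equation}\label{shift}
S=\xi H\,,\qquad\Lambda=(m-1)w\xi\,,\qquad P=w\xi\,.
\end{equation}
Suppose that below degree $m$ the map (\ref{map}) is free of $p_1$ and has $S(0)=0$. The hatted equations contain no $p_1$. So at degree $m$ the expressions (\ref{lin}) equal given polynomials without $p_1$, the first of which vanishes at $H=0$. This gives $S(0)=0$. The operation (\ref{lin}) then preserves the power of $p_1$, so the part that depends on $p_1$ is a shift of time and can be dropped. By induction $p_1$ never appears.

We collect $\Lambda$ and $S$ into a diagonal tensor $\Lambda\nu+S(H)$, where $\nu$ is the projector on the time direction. A general such tensor is written $T=T_0\nu+T(H)$, with $T(0)=0$ and no $p_1$. Three kinds of change are allowed.
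\begin{enumerate}
\item A shift of time (\ref{shift}).

\item A redefinition of the hatted fields that commutes with all the reflections $\hat\sigma_i\to-\hat\sigma_i$. It does not change the duality. Its terms contain only even traces, and their spatial part is odd in $H$. We call such terms \emph{equivariant}.

\item A change of scheme $g\to g\,e^{2T}$, $2\phi\to2\phi+\tr T+s$, where $T$ and $s$ are covariant, with no dilaton and no self-contraction. It adds $T(H)$, $T_0$ and $T_0+s$ to $\sigma$, $\ln n$ and $\Phi$.
\end{enumerate}
A tensor is \emph{removable} if it is a sum of terms of these three kinds. In the fourth section we prove:

\medskip\noindent\textbf{(A)} {\it For every even $m\ge8$, every monomial tensor of degree $m$ other than $H^m$ is removable.}

\smallskip\noindent\textbf{(B)} {\it Every scalar of positive even degree is the sum of a covariant scalar and an equivariant one.}

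\medskip
At order $\alpha'^j$ with $j\geq4$, we use (A) to reduce $\Lambda\nu+S$ to a multiple of $H^{2j}$. We then use (B) to cancel $P$. These changes leave the lower orders untouched. At higher orders they add terms that are free of $p_1$ and have $S(0)=0$. We can therefore go through all orders in turn, and we arrive at (\ref{rule}) with some series $f$.

\section{The correction that cannot be removed}

Let $G(H)$ be the value of $S$ when $w$ and all traces vanish. Then $f(x)=2G(H)$ with $x=-\alpha'H^2$.

To see that $G$ is independent of the scheme, take $N$ equal and constant $H_i$ and a constant dilaton. The metric is a hyperbolic space of dimension $N+1$. On it a covariant tensor of positive degree is a multiple of the metric, with a coefficient polynomial in $N$. Its time component shows that the coefficient vanishes at $N=0$, since a line is flat. Also $2\dot\phi=w+p_1$. So every term of a covariant tensor contains $w$, a trace or a derivative of $H$, and on shell it contains $w$ or a trace. Shifts of time and equivariant terms of even degree have the same property, and time derivatives preserve it. None of these changes affects $G$.

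To compute $G$ we give weight $0$ to $H$, weight $1$ to $w$ and $\dot H$, and weight $2$ to each sum over directions. Every further time derivative adds $1$. We claim that any covariant scalar with at least four derivatives has the form
\begin{equation}\label{scalar}
\Big\langle F(H)+\dot H\,\frac{F'(H)}{H}\Big\rangle+\text{terms of weight}\ge4\,.
\end{equation}
The general form up to weight three is $\av{F+\dot HM+wQ}$. We read off the three functions from the terms of order $N$ near the hyperbolic space.

The part linear in the dilaton is $\sum_{a\geq1}c_a\Box^a\phi$. For linear $\phi$ this is $c_1NH\dot\phi$, and $c_1$ vanishes at $N=0$. Hence $Q=0$. By the Bianchi identities, the part linear in the metric perturbation is $\sum_{a\geq0}c'_a\Box^a\delta R$, where
\begin{equation}
\delta R=-2N\big(\dot H+(N+1)H\,\delta H\big)\,.
\end{equation}
The terms with $a\ge1$ are of order $N^2$ or have higher weight. So $\dot H$ and $H\delta H$ have equal coefficients at order $N$. This says that $F'=HM$, and proves (\ref{scalar}).

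After an integration by parts the two-derivative Lagrangian is proportional to $-w^2+p_2$. The full action is therefore proportional to
\begin{equation}\label{act}
\int dt\,n e^{-\Phi}\Big[-w^2+\av{F}+\big\langle\dot H\,(F'/H-2)\big\rangle+\text{weight}\ge4\Big]\,,
\end{equation}
with $F=H^2+O(\alpha')$. Now substitute (\ref{map}) into the hatted action. Since $\Lambda$ and $P$ have even degree, their weight is at least two, and they contribute only from weight four on. The result is (\ref{act}) with $F'G'$ in place of $F'/H-2$. The two expressions can be compared term by term, because varying $\Phi$ shows that $e^{-\Phi}\av{\dot HM}$ is not a total derivative. Thus
\begin{equation}\label{G}
G'=\frac1H-\frac{2}{F'}\,.
\end{equation}

At weight two, the dilaton and lapse equations of (\ref{act}) give $\dot w=\frac12\av{HF'}$. The same equation follows from the $\beta$ function. Let $x$ be $\alpha'$ times the sectional curvature of a space of constant curvature and dimension $N+1$. This is the coupling of the $O(N+2)$ sigma model, and we write
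\begin{equation}
\mu\frac{dx}{d\mu}=-N\,b(x)+O(N^2)\,,\qquad b(x)=x^2+\cdots\,.
\end{equation}
This first order in $N$ goes back to Cardy and Hamber \cite{ch}. It is the same in all covariant schemes, since they change $x$ only at order $N$. The time component of the metric equation reads $Nb/x+\alpha'\dot w=0$ at weight two. Hence $F'=2Hb/x^2$, and (\ref{G}) becomes
\begin{equation}\label{fb}
f(x)=\int_0^x\Big(\frac1s-\frac{s}{b(s)}\Big)\,ds\,.
\end{equation}

The series $b$ can be extracted from a published result. From the exact S-matrix, Volin \cite{volin} obtained the energy density $\varepsilon$ of the $O(N+2)$ model at charge density $\varrho$. With $\Delta=1/N$ it is
\begin{equation}
\frac{\varepsilon}{\pi\varrho^2}=\Delta\Big(\alpha+\frac{\alpha^2}{2}+\Delta\sum_{j\ge3}\chi_j\alpha^j\Big),\qquad
\frac1\alpha+(\Delta-1)\ln\alpha=\ln\varrho+\text{const}.
\end{equation}
His recursion gives every $\chi_j$. The first ones are
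\begin{equation}
\chi_3=\frac12\,,\qquad\chi_4=-\frac{1+3\zeta(3)}{4}\Delta^2+\cdots,\qquad\chi_5=-\frac{1+19\zeta(3)}{4}\Delta^3+\cdots,
\end{equation}
where the dots are lower powers of $\Delta$.

The ratio $\varepsilon/\pi\varrho^2$ is a power series in the running coupling with coefficients polynomial in $N$. At $N=0$ the model is a free boson and the ratio equals $x$. So it runs with $\ln\varrho$ as $-Nb+O(N^2)$. The variable $v=\Delta\alpha$ runs as $-Nv^2/(1-(1-N)v)$. The two couplings agree up to $Nv^2/2+O(v^3)$, and both $\beta$ functions are $N$ times series polynomial in $N$. Hence the relation between the couplings is polynomial in $N$ at each order. At $N=0$ it gives
\begin{equation}
x(v)=v+\sum_{j\ge4}v^j\lim_{\Delta\to\infty}\Delta^{2-j}\chi_j\,,\qquad\frac{dx}{b(x)}=\frac{1-v}{v^2}\,dv\,.
\end{equation}
Inserting this in (\ref{fb}) we get $f$ to all orders,
\begin{equation}\label{fv}
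f=\ln\frac{x(v)}{v}+\int_0^v\Big(1-(1-s)\frac{x(s)}{s}\Big)\frac{ds}{s}\,.
\end{equation}
The values of $\chi_4$ and $\chi_5$ give (\ref{fseries}).

There are three checks. The linear term is the correction of \cite{tseytlin}. The vanishing quadratic term agrees with \cite{exir}: the term $\frac{\alpha'^2}{32}(\nabla\ln g_{25\,25})^4$ found there is the $i=25$ member of the term $H_ip_3$, which appears with the same coefficient in the rule for the other directions. Finally we find $F=H^2\big(1+\frac x2+\frac{x^2}3+\frac{1-3\zeta(3)}8x^3+\cdots\big)$, as in \cite{chm}.

\section{Covariant tensors on the Kasner metric}

Here we prove (A) and (B). Only the leading equations (\ref{lead}) enter. The Bianchi and Ricci identities trade a self-contraction for Ricci terms and terms with more curvature factors. So on a Ricci-flat metric any tensor built from the curvature equals one without self-contractions, and the latter does not involve $p_1$. We may therefore work on the Ricci-flat Kasner metric, where $p_1=-w$, and use arbitrary contractions.

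\paragraph{The operations.}
Put
\begin{equation}
k=H(H+w)\,,\qquad y=p_3+w^3\,,\qquad z=\av{k^2}=p_4+2wp_3+w^4\,.
\end{equation}
Let $e_0,e_i$ be the orthonormal frame. A tensor that is diagonal on the two-forms $e_a\wedge e_b$ is described by a symmetric matrix $W_{ab}$ with zero diagonal. We write $W_{0i}=W_0(H_i)$ and $W_{ij}=W(H_i,H_j)$. Minus the Riemann tensor is the matrix $K$ with $K_{0i}=k(H_i)$ and $K_{ij}=H_iH_j$.

Three algebraic operations are covariant:
\begin{itemize}
\item the entrywise product $W\circ W'$;
\item Hamilton's product $W\#W'$ \cite{hamilton}, the off-diagonal part of $WW'+W'W$, which is obtained by antisymmetrizing $W_{aecf}W'_{bedf}$;
\item the action $(WT)_a=\sum_bW_{ab}T_b$ on diagonal two-tensors.
\end{itemize}
Let $K_r$ be the $r$th entrywise power of $K$, and let $Z_r=K_r1$ be its Ricci contraction. Then
\begin{align}
K_rT&=\av{k^rT}\nu+H^r\av{H^rT}-H^{2r}T(H)+k^rT_0\,,\label{K}\\
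Z_r&=\av{k^r}\nu+p_rH^r-H^{2r}+k^r\,,\qquad Z\equiv Z_2=z\nu+2wHk\,.
\end{align}
The matrix $X=K^2+K_2$ has the entries
\begin{equation}\label{X}
\begin{gathered}
X_{00}=z\,,\qquad X_{0i}=Hy+wHk\,,\\
X_{ij}=HH'\big[2w^2+w(H+H')-(H-H')^2\big]\,,
\end{gathered}
\end{equation}
where $H=H_i$, $H'=H_j$, and $i=j$ is included. In $XT$ we use the whole matrix. Elsewhere $X$ means its off-diagonal part.

Derivatives follow from $\nabla_ie_0=H_ie_i$ and $\nabla_ie_i=-H_ie_0$. For a scalar $s$, a vector $ue_0$ and a tensor $T$, each of degree $r$,
\begin{gather}
\Box s=r^2w^2s\,,\qquad D_s\equiv\tfrac1r\nabla\nabla s=ws\big((r+1)w\nu+H\big)\,,\\
\nabla(ue_0)=u(rw\nu+H)\,,\qquad\dv T=\big((r-1)wT_0-\av{HT}\big)e_0\,,\\
LT\equiv\Box T-2KT=r^2w^2T-2\big(\av{HT}+wT_0\big)(w\nu+H)\,.\label{L}
\end{gather}
For $W,W'$ of degrees $r,r'$, the tensor $\nabla_\mu W\cdot\nabla_\nu W'$ is proportional to
\begin{equation}\label{Gamma}
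\Gamma(W,W')=\frac{rr'w^2}{4}\sum_{a,b}W_{ab}W'_{ab}\;\nu+H^2\Big[\av{\delta\delta'}-\delta\delta'\big|_{H'=H}\Big]\,.
\end{equation}
Here $\delta=W_0(H')-W(H,H')$, $\delta'$ is defined likewise, and the sum in $\av{\delta\delta'}$ is over $H'$.

Below, $p_\lambda$ is a product of $\ell$ traces with indices at least $3$. The letters $e$ and $o$ denote even and odd indices.

\paragraph{The terms without $w$.}
We show that, in every even degree $m\ge4$, each of
\begin{equation}\label{list}
p_\lambda\nu\ \ (\ell\ge1)\,,\qquad p_\lambda H^a\ \ (\ell\ge1,\ a\ge2)\,,\qquad p_\lambda H\ \ (\ell\geq2)
\end{equation}
is the value at $w=0$ of a covariant tensor. Taking traces then gives covariant scalars $s_\lambda=p_\lambda+O(w)$ in even degree. Since $\dv(p_\lambda H^{b-1})=-p_\lambda p_b\,e_0$, we also get covariant vectors $p_\lambda e_0+O(w)$ in odd degree for $\ell\ge2$.

For $m=4$ we have $Z$. For $m=6$ we have $V,KZ,\Gamma,Z_3$ of (\ref{six}). Let $m\ge8$ and assume the claim in lower degrees. We set $w=0$, so that $p_2=0$, and write $\simeq$ for equality modulo covariant tensors.

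Gradients of the vectors give the terms linear in $H$. Multiplication by scalars gives the monomials with $\ell\ge3$, and those with $\ell=2$ that contain an even trace. Applying $K$ to $p_op_{o'}\nu$ and $p_op_{o'}H^{a-2}$ then gives $p_op_{o'}H^a$. There remain $p_m\nu$, $p_op_{m-o}\nu$ and $A_a=p_{m-a}H^a$.

Applying $K$ to $p_{m-2}\nu$ and $p_{m-a}H^{a-2}$ gives
\begin{equation}
A_2\simeq0\,,\qquad A_a\simeq p_ap_{m-a}\nu\quad(a\ge4)\,.
\end{equation}
In particular $A_a\simeq0$ for even $a$. Since $Z_{m/2}=p_m\nu+A_{m/2}$, it is enough to show that $A_a\simeq0$ for odd $a$.

Up to terms with traces, $X_{0i}=0$ and $X_{ij}=-HH'(H-H')^2$. On matrices of this kind, $K\circ$ multiplies $W(H,H')$ by $HH'$ and $K\#$ multiplies it by $-(H^2+H'^2)$. Using the resulting matrices in $\Gamma(K,W)$, we find
\begin{equation}
\av{H^3H'^2(H-H')^3\,\Sigma(H,H')}\simeq0
\end{equation}
for every symmetric polynomial $\Sigma$ of degree $m-8$. These are all the combinations $\sum_{a=3}^{m-2}c_aA_a$ with $c_{m+1-a}=-c_a$ and $\sum ac_a=0$. Hence $A_a\simeq(2a-m-1)\gamma$ for odd $a$, with a common $\gamma$. Finally
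\begin{equation}
0\simeq\Gamma(K,K_{m/2-2})\simeq A_2-A_3-A_{m/2}+A_{m/2+1}\simeq(m-4)\gamma\,.
\end{equation}
This proves the claim.

We need two more coefficients of the covariant tensor $T_e=p_e\nu+O(w)$ just constructed. Evaluate $T(H)-T_0$ at $H=1$, $w=\epsilon$, $p_b=(b-2)\epsilon$, with $\epsilon^2=0$. At this point $\av{F}=\epsilon(F'(1)-2F(1))$, and the components of covariant tensors are $O(\epsilon)$. The result is zero for all the tensors used above:
\begin{itemize}
\item For $Z_r$ it is $(r-2)\epsilon+r\epsilon-(2r-2)\epsilon=0$.
\item Products, $\nabla\dv T$ and $V$ are $O(\epsilon^2)$.
\item For $\Gamma(K,W)$ it vanishes because at $\epsilon=0$ the product $\delta\delta'$ has a double zero at $H'=H$.
\item The operator $K$ only changes its sign.
\end{itemize}
So the coefficient of $wH^{e-1}$ in $T_e$ is $e-2$. By (\ref{scalar}), $\tr T_e$ contains $p_e+e\,wp_{e-1}$. Therefore
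\begin{equation}\label{Te}
T_e=p_e\nu+w\big[(e-2)H^{e-1}+2p_{e-1}\nu\big]+\cdots\,.
\end{equation}
The omitted terms are $O(w^2)$, or are of order $w$ and have more traces than the displayed term of the same type.

\paragraph{Proof of (B).}
The only scalar of degree two is $w^2$, which is equivariant. The operator $\Box$ preserves covariant and equivariant scalars, so multiples of $w^2$ follow by induction. Divergences of the covariant vectors give $wp_\lambda$ for $\ell\ge2$. Then $\tr T_m$ gives $wp_{m-1}$, because $p_m$ is equivariant. The scalars $s_\lambda$ give the rest.

\paragraph{Proof of (A).}
The case $m=8$ is done in the appendix. Let $m\ge10$, assume (A) in degree $m-2$, and write $\equiv$ for equality modulo removable tensors. By (\ref{L}), $L$ preserves each of the three kinds of removable terms. Apply it to the monomials of degree $m-2$ and use the shift $\xi H\equiv-(m-1)w\xi\nu$. This gives
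\begin{equation}\label{red}
w^2T_0\nu\equiv0\,,\qquad w^2T(H)\equiv-\frac{2}{m-2}\,w\av{HT}\nu\,,
\end{equation}
where the second relation holds for every monomial $T(H)\neq H^{m-2}$. In particular all multiples of $w^3$, and all terms $w\xi H$, are removable. We treat the other monomials in five steps.

\medskip\noindent\emph{Step 1: $wp_\lambda\nu$ with $\ell\ge2$.}
For a covariant scalar $s$ and vector $ue_0$, the tensor $\nabla s\otimes ue_0$ is a multiple of $wsu\,\nu$. This covers all cases with $\ell\ge3$, except three odd traces.

Next, $\nabla^\rho s\,\nabla_{(\mu}(T_e)_{\nu)\rho}$ is a multiple of
\begin{equation}
ws\big[e\,wT_0\nu+H(T_0-T(H))\big]\equiv-(e-2)\,w^2sH^e\,,
\end{equation}
where (\ref{red}) and the previous case dispose of the omitted terms of (\ref{Te}). By (\ref{red}) this covers $w\,s\,p_{e+1}\nu$ for $e+1\geq5$. Only $p_\lambda=p_3^3$ and $p_\lambda=p_3p_{m-4}$ are left.

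For these, let $T$ be covariant of degree $r=m-4$ with $T(H)=wB(H)+O(w^2)$. The tensor $U=(LT-2\nabla\dv T)/r+2D_{\tr T}$ equals
\begin{equation}
U=w^2\Big[\big((r+2)T_0+2\av{HB}\big)\nu+2\av{B}H\Big]+O(w^3)\,.
\end{equation}
Applying $K$ and then (\ref{red}), we get
\begin{equation}
w\Big[p_3\big((r+2)T_0+2\av{HB}\big)-2p_4\av{B}\Big]\nu\equiv0\,.
\end{equation}
For $T=V$ we have $r=6$, $T_0=p_3^2$ and $B=4p_3H^2$ at $w=0$, so the bracket is $16p_3^3$. For $T=T_r$ the bracket is $(3r-2)p_3p_r$ plus cases already covered. This completes the step. By (\ref{red}), every multiple of $w^2$ other than $w^2H^{m-2}$ is now removable.

\medskip\noindent\emph{Step 2: $w^2H^{m-2}$.}
The term $p_4p_{m-4}\nu$ is equivariant. Hence the product $Z\,T_{m-4}$ is $\equiv2(m-6)w^2H^{m-2}$.

\medskip\noindent\emph{Step 3: $wp_\lambda H^a$ with $a\geq2$.}
We use downward induction on $\ell$, and for each $\ell$ we treat odd $a$ first. By (\ref{K}), up to terms with one more trace, $K$ multiplies the spatial part of order $w$ of the following tensors by $-H^2$. Their $\nu$ components are covered by Step 1.

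Let $a$ be odd. If $\ell=0$ the monomial is equivariant. Otherwise it is the leading term of $\pm K^{(a-1)/2}D_{s_\lambda}$.

Let $a$ be even, so that $p_\lambda=p_\kappa p_o$ with $p_\kappa$ of even degree. Put $s_\kappa=1$ if $\kappa$ is empty. There are three cases.
\begin{itemize}
\item If $o=3$ and $\kappa$ is not empty, use $K^{a/2-1}XD_{s_\kappa}$. Here $XD_s=ws(2p_3H^2-p_4H)+O(w^2)$.

\item If $o=3$ and $\kappa$ is empty, then $a=m-4\ge6$. Use the product of $Z$ with the covariant tensor $p_3H^{a-3}+O(w)$.

\item If $o=e+1\ge5$, note that $XT_e=p_e(p_4\nu+p_3H)+O(w)$. Choose a covariant vector with $u=p_3p_e+O(w)$. Then $B_e=XT_e-s_eZ-\nabla(ue_0)$ is divisible by $w$. By (\ref{X}) and (\ref{Te}), its terms of order $w$ are $2(e-2)wp_{e+1}H^2$, terms with one trace and an odd power of $H$, and terms with more traces. Use $s_\kappa K^{a/2-1}B_e$.
\end{itemize}
In each case we obtain a nonzero multiple of the required monomial plus monomials already treated.

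\medskip\noindent\emph{Step 4: $wp_{m-1}\nu$.}
The terms $p_m\nu$ and $wH^{m-1}$ are equivariant, so (\ref{Te}) gives $T_m\equiv2wp_{m-1}\nu$. Every multiple of $w$ is now removable.

\medskip\noindent\emph{Step 5: monomials without $w$.}
Those linear in $H$ are multiples of $w$ up to a shift of time. The others, apart from $H^m$, are in (\ref{list}). This proves (A).

\section{Conclusions and discussions}

In the second and fourth sections we showed that, from order $\alpha'^4$ on, a covariant scheme can be chosen in which the T-duality rule for a time-dependent diagonal metric and dilaton has just one correction at each order. In the third section we computed this correction to all orders. It cannot be simplified further, since it is the same in every dimension-independent covariant scheme. In particular the term $-3\zeta(3)\alpha'^4H^8$ in $\ln\hat g$ shows that the rule does not stop at the cubic order.

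The starred terms of (\ref{rule}) are left as they are in minimal subtraction. Through order $\alpha'^2$ they are the subject of \cite{eo,exir}. At order $\alpha'^3$ they are fixed, through (\ref{lin}), by the known four loop $\beta$ function \cite{loops}. We have not written them out. No higher $\beta$ function enters, apart from the series $b$.

The reduction to a single series uses only properties (i) and (ii), and formula (\ref{fb}) uses (iii) as well. Both apply to any other theory with these properties. We have not treated an antisymmetric field or a dependence on more than one coordinate. The convergence of $f$ is also not addressed here.

\appendix
\section{The $\alpha'^4$ corrections}

Here we prove (A) for $m=8$. We set $w=1$; its powers are restored by the degree. Put $q=\tr Z=z+2y$. The formulas of the fourth section give six covariant tensors of degree six:
\begin{equation}\label{six}
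\begin{aligned}
D&=D_q=5q\nu+qH\,,\\
M&=\tfrac18(LZ+6D)=(5q-2y)\nu+4Hk+2yH\,,\\
\Gamma&=\Gamma(K,K)=q\nu+zH^2-2yH^3\,,\\
KZ&=2\av{Hk^2}\nu-2H^3k+zH^2+(3z-2y)H\,,\\
Z_3&=\av{k^3}\nu+yH^3+3H^3k\,,\\
V&=(K\circ X)1+\tfrac12(3\Gamma+3D-KZ)=(y^2+9q)\nu+4yk\,.
\end{aligned}
\end{equation}
We need one tensor of a new type, $\nabla_{(\mu}K_{\nu)abc}\nabla^bZ^{ac}$. With $\psi=\nabla_0Z_{ii}-\nabla_iZ_{0i}=8Hk+2H^2k-zH$, it is proportional to
\begin{equation}
O=2\av{\psi k}\nu+H\av{\psi k}-H^2\big(\av{H\psi}+\psi\big)\,.
\end{equation}

In degree eight we replace $\xi H$ by $-7\xi\nu$. We drop the equivariant monomials, which are $\nu$ times $1,p_4,p_6,p_8,p_4^2$, together with $H^3,H^5,H^7,p_4H^3$. Apart from $H^8$, nineteen monomials remain. Eleven covariant tensors involve only eleven of them, with the following coefficients:
{\footnotesize
\[
\begin{array}{l|rrrrrrrrrrr}
&H^2&H^4&p_3H^2&p_3H^3&p_4H^2&p_3\nu&p_5\nu&p_3^2\nu&p_3p_4\nu&H^6&p_5H^2\\\hline
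LM/144&1&0&0&0&0&3&0&0&0&0&0\\
LV/48&3&0&3&0&0&19&0&2&0&0&0\\
KD&15&0&20&-4&5&-161&0&4&1&0&0\\
LZ_3/12&0&9&0&3&0&4&15&0&1&0&0\\
qZ/2&3&0&4&4&1&5&0&4&3&0&0\\
KM&13&-4&18&-2&5&-160&4&2&0&0&0\\
L\Gamma/12&3&0&6&-6&3&17&0&2&-1&0&0\\
LKZ/12&3&-6&6&0&3&-71&6&2&1&0&0\\
Z^2/4&0&1&0&0&0&1&0&1&1&1&0\\
XZ&1&0&4&0&7&-43&4&-8&-1&0&4\\
O&1&-8&-6&2&-9&-25&-60&10&5&-2&-2
\end{array}
\]}%
For example, the third row comes from $KD=qy\nu+6qH+5qH^2-qH^3$.

This matrix is invertible, as one sees modulo $5$. For a null vector $(c_1,\dots,c_{11})$ the first six rows give, in turn,
\begin{equation}
\begin{gathered}
c_1=2c_6\,,\qquad c_3=c_8\,,\qquad c_4=c_6+c_8-c_9\,,\\
c_2=2c_6+3c_8+3c_9\,,\qquad c_5=3c_8+c_9\,,\qquad c_7=c_6+c_8\,.
\end{gathered}
\end{equation}
The next two give $2c_6+c_8+3c_9=0$ and $c_9=c_6$, so $c_8=0$. The next two give $c_{10}=3c_6$ and $c_{11}=4c_6$. The last row then reads $4c_6=0$. Hence these eleven monomials are removable.

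They include all the remaining multiples of $w^2$. For the other eight monomials it is therefore enough to compute to first order in $w$. Call them
\begin{equation}
(E_1,\dots,E_8)=(p_3H^5,\ p_3H^4,\ p_4H^4,\ p_5H^3,\ p_6H^2,\ p_3^2H^2,\ p_7\nu,\ p_3p_5\nu)\,.
\end{equation}
Modulo the first eleven,
\begin{equation}
\begin{aligned}
Z_4&\equiv E_3+4E_7\,,\\
K_2Z&\equiv2E_2+E_3+2E_7\,,\\
KV&\equiv-4E_2+E_6\,,\\
K\Gamma&\equiv2E_1-2E_2-E_3-2E_8\,,\\
KZ_3&\equiv-E_1+E_5+3E_7+E_8\,,\\
\Gamma(K,K_2)&\equiv E_1-E_2-E_3-E_4+E_5\,,\\
(K_2\circ X)1&\equiv3E_2+2E_3-E_4+E_7+E_8\,,\\
\Gamma(K,X)&\equiv3E_1-2E_2-3E_3+E_4+E_6\,.
\end{aligned}
\end{equation}
The combination $K\Gamma+KZ_3-\Gamma(K,K_2)+(K_2\circ X)1$ is $2E_2+2E_3+4E_7$. Together with the first three lines it gives $E_2\equiv E_3\equiv E_6\equiv E_7\equiv0$. The next three lines then give $E_5\equiv0$ and $E_1\equiv E_4\equiv E_8$. The last line gives $4E_1\equiv0$. So all nineteen monomials are removable.

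\begin{thebibliography}{99}
\bibitem{buscher} T.~H.~Buscher, Phys.\ Lett.\ B194 (1987) 59; Phys.\ Lett.\ B201 (1988) 466.
\bibitem{tseytlin} A.~A.~Tseytlin, \emph{Duality and dilaton}, Mod.\ Phys.\ Lett.\ A6 (1991) 1721.
\bibitem{linear} P.~E.~Haagensen and K.~Olsen, hep-th/9704157; N.~Kaloper and K.~A.~Meissner, hep-th/9705193.
\bibitem{sen} A.~Sen, Phys.\ Lett.\ B271 (1991) 295.
\bibitem{hz} O.~Hohm and B.~Zwiebach, \emph{Duality invariant cosmology to all orders in $\alpha'$}, arXiv:1905.06963.
\bibitem{eo} G.~Exirifard and M.~O'Loughlin, \emph{Two and three loop $\alpha'$ corrections to T-duality: Kasner and Schwarzschild}, hep-th/0408200.
\bibitem{exir} G.~Exirifard, \emph{Quadratic $\alpha'$ corrections to T-duality}, hep-th/0504133.
\bibitem{garousi} M.~R.~Garousi, \emph{Effective action of bosonic string theory at order $\alpha'^2$}, arXiv:1907.06500.
\bibitem{apg} M.~Ameri, A.~Pahlavan and M.~R.~Garousi, \emph{Effective action of bosonic string theory at order $\alpha'^3$}, arXiv:2506.19471.
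\bibitem{chm} T.~Codina, O.~Hohm and D.~Marques, \emph{General string cosmologies at order $\alpha'^3$}, arXiv:2107.00053.
\bibitem{ghs} A.~Gitsis, F.~Hassler and L.~Scala, \emph{$\alpha'$-Bootstrap}, arXiv:2607.05487.
\bibitem{loops} I.~Jack, D.~R.~T.~Jones and N.~Mohammedi, Nucl.\ Phys.\ B322 (1989) 431. For the supersymmetric model see M.~T.~Grisaru, A.~E.~M.~van de Ven and D.~Zanon, Nucl.\ Phys.\ B277 (1986) 388.
\bibitem{osborn} H.~Osborn, Nucl.\ Phys.\ B308 (1988) 629; reviewed in A.~A.~Tseytlin, hep-th/0612296.
\bibitem{ch} J.~L.~Cardy and H.~W.~Hamber, Phys.\ Rev.\ Lett.\ 45 (1980) 499.
\bibitem{volin} D.~Volin, \emph{From the mass gap in $O(N)$ to the non-Borel-summability in $O(3)$ and $O(4)$ sigma models}, arXiv:0904.2744.
\bibitem{hamilton} R.~S.~Hamilton, J.\ Diff.\ Geom.\ 24 (1986) 153.
\end{thebibliography}

\end{document}
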